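\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Critical points of harmonic morphisms]{Critical points of harmonic morphisms and a representation formula along paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harmonic morphisms; critical set; representation formula; Milnor fibre; Hurwitz--Radon numbers; vector fields on spheres}
\subjclass[2020]{Primary: 58E20; Secondary: 53C43, 32S55, 57R25, 30G35}

\begin{abstract}
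We study the least dimension in which a nonconstant harmonic morphism to an $n$-manifold can have a critical point. The classical lower bound is $2n-2$. We show that the true value is a Hurwitz--Radon number of order $2^{n/2}$, and that it is also the least codimension of a critical set. We determine it exactly for $n\le 11$ and for $n\equiv1,2,3,5\pmod 8$, and up to a factor of two for the other $n$. The proof rests on a representation formula along paths, which identifies the real fibres of a polynomial harmonic morphism with complex Milnor fibres up to homotopy.
\end{abstract}

\maketitle

\section{Introduction}

Harmonic morphisms are the maps between Riemannian manifolds which pull local harmonic functions back to local harmonic functions. Their systematic study began with Fuglede \cite{Fuglede} and Ishihara \cite{Ishihara}, who identified them with the harmonic maps that are horizontally weakly conformal. They include holomorphic functions on K\"ahler manifolds and the Hopf fibrations, and they are closely related to minimal submanifolds and to twistor theory (see the monograph \cite{BW}).

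A basic tool in this theory is the symbol. At each point, the differential of a harmonic morphism $\varphi:M^m\to N^n$ is either surjective or zero. At a point of the second kind, called critical, the first nonzero Taylor term of $\varphi$ is a homogeneous polynomial harmonic morphism $\R^m\to\R^n$ of degree $p\ge2$. For $n\ge 2$, let $\kappa(n)$ be the least $m$ for which such a polynomial map exists. Thus every nonconstant harmonic morphism with $m<\kappa(n)$ is a submersion, whatever the metrics are, and this fails for each $m\ge\kappa(n)$.

Two bounds for $\kappa(n)$ are classical. The inequality $m-2\ge p(n-2)$ of Baird \cite{Baird}, extended by Ababou, Baird and Brossard \cite{ABB}, gives $\kappa(n)\ge 2n-2$. Equality holds only for $n=2,3,5,9$, where the Hopf maps attain it (see \cite[Section 5.7]{BW} and \cite{EY}). On the other hand, the quadratic maps were classified by Ou and Wood \cite{OW,Ou} in terms of Clifford systems. They give $\kappa(n)\le2\delta(n-1)$, where $\delta(n)$ is the least dimension of a Euclidean space with $n-1$ anticommuting orthogonal complex structures.

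However, the first bound is linear in $n$, while the second has order $2^{n/2}$. The open question is whether maps of higher degree can have critical points in the large range between them. To our knowledge, no lower bound better than linear has been obtained. Topology alone gives no obstruction, since general polynomial maps have nontrivial isolated singularities whenever $m-n\ge4$ \cite{CL}.

In this article we prove that
\begin{equation}\label{eq-intro}
\delta(n)\ \mbox{divides}\ \kappa(n),\qquad\mbox{and hence}\qquad \delta(n)\le\kappa(n)\le2\delta(n-1)\le2\delta(n)
\end{equation}
(see Theorem \ref{th-kappa}). This settles the order of growth of $\kappa(n)$. It also gives the exact value $\kappa(n)=2\delta(n-1)$ for $n\le11$ and for all $n\equiv1,2,3,5\pmod8$. For the remaining $n$ two values are left, and we do not decide between them (see Remark \ref{rm-open}). Some values are listed below.
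\begin{equation*}
\begin{array}{c|cccccccccccccc}
n&2&3&4&5&6&7&8&9&10&11&13&17&18&19\\ \hline
2n-2&2&4&6&8&10&12&14&16&18&20&24&32&34&36\\
\kappa(n)&2&4&8&8&16&16&16&16&32&64&128&256&512&1024
\end{array}
\end{equation*}
Moreover, the critical set of any nonconstant harmonic morphism to an $n$-manifold has codimension at least $\kappa(n)$ (see Theorem \ref{th-crit}). As consequences we obtain a Bernstein theorem and a nonexistence theorem for maps between spheres (see Corollaries \ref{co-bern} and \ref{co-sphere}).

A simple case explains the method. Let $I$ be a constant orthogonal complex structure on $\R^m$, and let $f:\R^m\to\C$ be an $I$-holomorphic homogeneous polynomial of degree $p$. Its holomorphic extension $F$ to $\C^m$ is recovered from $f$ by the representation formula
\begin{equation}\label{eq-const}
F(a+ib)=f(a+Ib),\qquad\forall\ a,b\in\R^m.
\end{equation}
Hence the fibres of $f$ and of $F$ have the same homotopy type. A general harmonic morphism $f:\R^m\to\C$ comes with no such $I$. It has only a rotation in its horizontal plane, which changes from point to point, and \eqref{eq-const} is lost.

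A similar difficulty arises in the theory of slice regular functions. There the classical representation formula fails on domains that are not axially symmetric. Dou and Ren \cite{DR} showed that it survives if points are replaced by lifted paths (see also \cite{DRS}). Their proof turns a varying imaginary unit $I$ into a fixed complex structure $\sigma$ through an intertwining relation \cite[Lemma 10.3]{DR}, whose simplest case is
\begin{equation*}
I\,(1,I)=(1,I)\,\sigma,\qquad\sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation*}
Both ingredients have analogues in Section \ref{sc-rf}. The horizontal rotation satisfies an intertwining relation, which allows us to lift every path of imaginary parts to a fibre of $F$. This gives a version of \eqref{eq-const} along paths (see Theorem \ref{th-rf}). The real fibres then inherit the free action of $\mathbb{Z}/p$ on the complex ones. For an isolated critical point and $n\ge3$, this forces the gradient of each component of the map to have topological degree one. The theorem of Adams \cite{Adams} on vector fields on spheres then yields \eqref{eq-intro}.

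Several steps use known ideas. Complex extensions of harmonic morphisms were studied by Baird and Wood \cite{BW2}. The reduction to isolated critical points in Section \ref{sc-sym} is a dimension reduction in the manner of Federer \cite{Federer}. Section \ref{sc-tl} uses Milnor's monodromy \cite{Milnor}, the homogeneous case of A'Campo's theorem \cite{ACampo}, and Khimshiashvili's degree formula \cite{Khim}. The covering of the critical set in Section \ref{sc-main} follows an argument familiar for nodal sets (see e.g. \cite{Han}).

\section{An example and a counterexample}\label{sc-ex}

In this section, we recall the quadratic examples, which give the upper bound for $\kappa(n)$. We then show by a counterexample that the lower bound cannot come from homogeneity and the rank of the differential alone. Throughout the article $n\ge2$.

\begin{defn}\label{df-hhm}
A homogeneous harmonic morphism of degree $p\ge 1$ is a nonzero map $P=(P_1,\dots,P_n):\R^m\to\R^n$, whose components are homogeneous polynomials of degree $p$, such that
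\begin{equation}\label{eq-hm}
\Delta P_j=0\qquad\mbox{and}\qquad\langle\nabla P_j,\nabla P_k\rangle=\lambda^2\delta_{jk},\qquad j,k=1,\dots,n,
\end{equation}
for some function $\lambda\ge0$. We say that $P$ has an isolated critical point if $p\ge2$ and $\lambda>0$ on $\R^m\setminus\{0\}$.

We denote by $\kappa(n)$ the least $m$ for which there is a homogeneous harmonic morphism $\R^m\to\R^n$ of degree at least two.
\end{defn}

The numbers $\delta(n)$ are given by
\begin{equation}\label{eq-delta}
\big(\delta(1),\dots,\delta(8)\big)=(1,2,4,4,8,8,8,8)\qquad\mbox{and}\qquad\delta(n+8)=16\,\delta(n).
\end{equation}
By the theorem of Hurwitz and Radon, $\R^{\delta(n)}$ carries $n-1$ anticommuting orthogonal complex structures. We shall use the following two published results.

\begin{thm}\label{th-adams}
(\cite{Adams}) If $S^{m-1}$ carries $n-1$ continuous tangent vector fields which are linearly independent at each point, then $\delta(n)$ divides $m$.
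\end{thm}

\begin{thm}\label{th-abb}
(\cite{Baird,ABB}) If $n\ge3$, then every nonconstant harmonic morphism $\R^m\to\R^n$ is a polynomial map, and its degree $p$ satisfies $m-2\ge p(n-2)$.
\end{thm}

\begin{exa}\label{ex-cl}
(see \cite{OW,Ou}) There is a quadratic homogeneous harmonic morphism $\R^{2\delta(n-1)}\to\R^n$. In particular, $\kappa(n)\le2\delta(n-1)$.
\end{exa}

\begin{proof}
Let $E_1,\dots,E_{n-2}$ be anticommuting orthogonal complex structures on $\R^{\delta(n-1)}$. The block matrices
\begin{equation*}
A_1:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad A_2:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A_{j+2}:=\begin{pmatrix}0&E_j\\-E_j&0\end{pmatrix}
\end{equation*}
are symmetric and trace free, and $A_jA_k+A_kA_j=2\delta_{jk}$. Hence the functions $P_j(x):=\langle A_jx,x\rangle$ satisfy \eqref{eq-hm} with $\lambda=2|x|$.
\end{proof}

\begin{exa}\label{ex-cubic}
For every $m\ge n$, there is a homogeneous cubic map $\R^m\to\R^n$ which is a submersion away from the origin.
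\end{exa}

\begin{proof}
Write $x'=(x_1,\dots,x_n)$ and consider $x\mapsto|x|^2x'$. The first $n$ columns of its Jacobian form the matrix $|x|^2\,\mathrm{Id}+2x'x'^{\,T}$, which is positive definite for $x\ne0$.
\end{proof}

In Example \ref{ex-cubic} the gradient of each component has topological degree zero, so that the map says nothing about vector fields on $S^{m-1}$. Our main task is to exclude this behaviour under the conformality condition in \eqref{eq-hm}.

\section{Symbols and isolated critical points}\label{sc-sym}

In this section, we reduce the computation of $\kappa(n)$ to maps with an isolated critical point. Manifolds are smooth, connected, second countable and without boundary, and metrics are smooth.

\begin{defn}
Let $\varphi:M^m\to N^n$ be a smooth map between Riemannian manifolds, and let $x_0\in M$. Write $\varphi$ in normal coordinates centred at $x_0$ and at $\varphi(x_0)$. The first nonzero homogeneous term of its Taylor series, if there is one, is called the symbol of $\varphi$ at $x_0$. Its degree is called the order of $\varphi$ at $x_0$.
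\end{defn}

The critical points are the points at which the order is not one.

\begin{prop}\label{pr-sym}
(\cite{Fuglede}; see also \cite[Section 4.4]{BW}) A nonconstant harmonic morphism has finite order at each point, and each of its symbols is a homogeneous harmonic morphism.
\end{prop}

We recall that the first assertion is strong unique continuation. The second follows by taking the terms of lowest degree in the equations of harmonicity and horizontal conformality.

\begin{lem}\label{le-desc}
Let $P:\R^m\to\R^n$ be a homogeneous harmonic morphism of degree $p\ge2$, and set
\begin{equation*}
K_P:=\{v\in\R^m:\partial_vP=0\}.
\end{equation*}
Then $m-\dim K_P\ge\kappa(n)$.
\end{lem}

\begin{proof}
The map $P$ is the composition of the orthogonal projection onto $K_P^\perp$ with $P|_{K_P^\perp}$. Hence this restriction is nonzero, has degree $p$ and satisfies \eqref{eq-hm}.
\end{proof}

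\begin{prop}\label{pr-min}
Let $m=\kappa(n)$. Then every homogeneous harmonic morphism $P:\R^m\to\R^n$ of degree $p\ge2$ has an isolated critical point.
\end{prop}

\begin{proof}
Suppose that $dP_{x_0}=0$ for some $x_0\neq0$. Euler's identity reads
\begin{equation}\label{eq-euler}
dP_{x_0+v}(x_0+v)=p\,P(x_0+v),\qquad\forall\ v\in\R^m.
\end{equation}
In particular $P(x_0)=0$. Let $S$ be the symbol of $P$ at $x_0$, so that
\begin{equation*}
P(x_0+v)=S(v)+O(|v|^{q+1}).
\end{equation*}
By Proposition \ref{pr-sym}, $S$ is a homogeneous harmonic morphism of some degree $q\ge2$. The terms of degree $q-1$ in \eqref{eq-euler} give $\partial_{x_0}S=0$. Thus $\dim K_S\ge1$, and Lemma \ref{le-desc} yields $m-1\ge\kappa(n)$. This is a contradiction.
\end{proof}

\section{A representation formula along paths}\label{sc-rf}

In this section, we prove the substitute for \eqref{eq-const}. Let $P:\R^m\to\R^n$ be a homogeneous harmonic morphism of degree $p$, and set
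\begin{equation*}
f:=P_1+iP_2:\R^m\to\C.
\end{equation*}
We denote by $F$ the same polynomial regarded as a function on $\C^m$, and we set
\begin{equation*}
\Omega:=\{\zeta\in\C^m:F(\zeta)\ne0\}.
\end{equation*}
According to \eqref{eq-hm}, $\sum_k(\partial_kf)^2=0$ on $\R^m$. This is a polynomial identity, so that
\begin{equation}\label{eq-null}
\sum_{k=1}^m\Big(\frac{\partial F}{\partial\zeta_k}\Big)^2=0\qquad\mbox{on}\qquad\C^m.
\end{equation}
For $\zeta\in\Omega$, write
\begin{equation*}
\Big(\frac{\partial F}{\partial\zeta_1},\dots,\frac{\partial F}{\partial\zeta_m}\Big)(\zeta)=\alpha+i\beta,\qquad\alpha,\beta\in\R^m.
\end{equation*}
This vector is nonzero by Euler's identity. By \eqref{eq-null},
\begin{equation}\label{eq-ab}
|\alpha|=|\beta|>0\qquad\mbox{and}\qquad\langle\alpha,\beta\rangle=0.
\end{equation}

\begin{defn}
The imaginary unit of $F$ at $\zeta\in\Omega$ is the linear map
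\begin{equation*}
I_\zeta:\R^m\to\R^m,\qquad I_\zeta v:=\frac{\langle\alpha,v\rangle\beta-\langle\beta,v\rangle\alpha}{|\alpha|^2}.
\end{equation*}
\end{defn}

Thus $I_\zeta$ is a rotation through a right angle on the plane spanned by $\alpha$ and $\beta$, and it vanishes on the orthogonal complement of this plane. It depends smoothly on $\zeta\in\Omega$, and $|I_\zeta v|\le|v|$.

\begin{lem}\label{le-int}
(Intertwining Relation) For each $\zeta\in\Omega$ and $a,b\in\R^m$,
\begin{equation*}
dF_\zeta(a+ib)=dF_\zeta(a+I_\zeta b).
\end{equation*}
\end{lem}

\begin{proof}
We have $dF_\zeta(v)=\langle\alpha,v\rangle+i\langle\beta,v\rangle$ for $v\in\R^m$. By \eqref{eq-ab}, $dF_\zeta(\alpha)=|\alpha|^2$ and $dF_\zeta(\beta)=i|\alpha|^2$. Therefore
\begin{equation*}
dF_\zeta(I_\zeta b)=i\langle\alpha,b\rangle-\langle\beta,b\rangle=i\,dF_\zeta(b)=dF_\zeta(ib).\qedhere
\end{equation*}
\end{proof}

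\begin{thm}\label{th-rf}
(Representation Formula) Let $a+ib\in\Omega$, and let $\gamma:[0,1]\to\R^m$ be a smooth path from $b$ to $0$. There is a unique path $x:[0,1]\to\R^m$ such that $\zeta(t):=x(t)+i\gamma(t)$ lies in $\Omega$ and
\begin{equation}\label{eq-lift}
x(0)=a,\qquad x'(t)=-I_{\zeta(t)}\gamma'(t).
\end{equation}
The function $F$ is constant along $\zeta$. In particular,
\begin{equation*}
F(a+ib)=f\Big(a-\int_0^1I_{\zeta(t)}\gamma'(t)\,dt\Big).
\end{equation*}
We call $\zeta$ the lifting of $\gamma$ through $a+ib$.
\end{thm}

\begin{proof}
The differential equation \eqref{eq-lift} has a unique maximal solution. By Lemma \ref{le-int},
\begin{equation*}
\frac{d}{dt}F(\zeta(t))=dF_{\zeta(t)}\big(x'(t)+I_{\zeta(t)}\gamma'(t)\big)=0.
\end{equation*}
Hence $\zeta$ stays in the level set $F^{-1}(F(a+ib))$, which is closed in $\C^m$ and contained in $\Omega$. Since $|x'|\le|\gamma'|$, the path $\zeta$ is bounded. So it stays in a compact subset of $\Omega$, and it exists on all of $[0,1]$. The last assertion holds because $\zeta(1)=x(1)$ is real.
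\end{proof}

\begin{cor}\label{co-retract}
For each subset $A$ of $\C\setminus\{0\}$, the real preimage $f^{-1}(A)$ is a deformation retract of the complex preimage $F^{-1}(A)$.
\end{cor}

\begin{proof}
For $a+ib\in F^{-1}(A)$, let $H(a+ib,t)$ be the value at time $t$ of the lifting of $\gamma(t)=(1-t)b$ through $a+ib$. Solutions of \eqref{eq-lift} depend continuously on $(a,b)$, so $H$ is continuous. By Theorem \ref{th-rf}, $H$ takes its values in $F^{-1}(A)$, and $H(\cdot,1)$ takes its values in $f^{-1}(A)$. If $b=0$, the lifting is constant.
\end{proof}

\section{Technical lemmas}\label{sc-tl}

In this section, we prove three lemmas which convert Corollary \ref{co-retract} into the computation of a degree. Let $P:\R^m\to\R^n$ be a homogeneous harmonic morphism of degree $p\ge2$ with an isolated critical point. Notice that $m\ge n\ge2$. We keep the notation $f$, $F$ of Section \ref{sc-rf}. Homology is taken with rational coefficients.

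For each $\xi\in S^{n-1}$, we set $P_\xi:=\langle P,\xi\rangle$ and
\begin{equation*}
U_\xi:=\{x\in\R^m:P_\xi(x)>0\},\qquad\Sigma_\xi:=\{x\in S^{m-1}:P_\xi(x)\ge0\}.
\end{equation*}
According to \eqref{eq-hm}, $|\nabla P_\xi|=\lambda>0$ away from the origin. So we can define
\begin{equation*}
e_\xi:=\frac{\nabla P_\xi}{\lambda}:S^{m-1}\to S^{m-1}.
\end{equation*}
Since $S^{n-1}$ is connected, the topological degree of $e_\xi$ does not depend on $\xi$. We denote it by $d(P)$.

\begin{lem}\label{le-bundle}
The sets $\Sigma_\xi$ are compact manifolds with boundary. They are the fibres of a locally trivial bundle over $S^{n-1}$, and so are the sets $U_\xi$. Moreover, $U_\xi$ and $\Sigma_\xi$ are homotopy equivalent.
\end{lem}

\begin{proof}
Let $x\in S^{m-1}$ with $P_\xi(x)=0$. By Euler's identity, the nonzero vector $\nabla P_\xi(x)$ is tangent to the sphere. Hence $0$ is a regular value of $P_\xi|_{S^{m-1}}$ for each $\xi$. It follows that
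\begin{equation*}
\{(\xi,x)\in S^{n-1}\times S^{m-1}:P_\xi(x)\ge0\}
\end{equation*}
is a compact manifold with boundary. Its projection to $S^{n-1}$ is a submersion, and so is the restriction of this projection to the boundary. By Ehresmann's theorem it is a locally trivial bundle. Finally, polar coordinates identify $U_\xi$ with the product of $(0,\infty)$ and the interior of $\Sigma_\xi$.
\end{proof}

We denote by $\chi(P)$ the common Euler characteristic of the sets $\Sigma_\xi$ and $U_\xi$.

\begin{lem}\label{le-chi}
The number $\chi(P)$ is divisible by $p$. If $n\ge3$, then $\chi(P)=0$.
\end{lem}

\begin{proof}
We set
\begin{equation*}
X:=F^{-1}(1)\subset\C^m\qquad\mbox{and}\qquad T(\zeta):=e^{2\pi i/p}\zeta.
\end{equation*}
The map $T$ generates a free action of $\mathbb{Z}/p$ on $X$. The quotient is the complement of $\{F=0\}$ in $\mathbb{CP}^{m-1}$. It is a smooth affine variety, so it has the homotopy type of a finite CW complex. Pulling back the covering, we see that $X$ is equivariantly homotopy equivalent to a finite CW complex whose cells are permuted freely by $\mathbb{Z}/p$. Since $p\ge2$, the map $T$ fixes no cell. Counting cells and applying the Hopf trace formula, we get
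\begin{equation}\label{eq-lef}
p\mid\chi(X)\qquad\mbox{and}\qquad\sum_k(-1)^k\operatorname{tr}\big(T_*|H_k(X)\big)=0.
\end{equation}

For $\theta\in\R/2\pi\mathbb{Z}$, we set
\begin{equation*}
\begin{split}
\xi(\theta)&:=(\cos\theta,\sin\theta,0,\dots,0)\in S^{n-1},\\
A_\theta&:=\{w\in\C:\re(e^{-i\theta}w)>0\},\qquad V_\theta:=F^{-1}(A_\theta).
\end{split}
\end{equation*}
We have $P_{\xi(\theta)}=\re(e^{-i\theta}f)$, and hence $U_{\xi(\theta)}=f^{-1}(A_\theta)$. According to Corollary \ref{co-retract}, the inclusion
\begin{equation}\label{eq-incl}
U_{\xi(\theta)}\hookrightarrow V_\theta
\end{equation}
is a homotopy equivalence for each $\theta$. Using the principal branch of the root, we obtain a homeomorphism
\begin{equation*}
X\times A_0\to V_0,\qquad(\zeta,w)\mapsto w^{1/p}\zeta.
\end{equation*}
Thus the inclusion $X\hookrightarrow V_0$ is a homotopy equivalence, and it commutes with $T$. It follows that $\chi(P)=\chi(X)$, which proves the first assertion.

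By homogeneity, $V_\theta=e^{i\theta/p}V_0$ for $0\le\theta\le2\pi$. Hence the sets $V_\theta$ form a locally trivial bundle over the circle, with monodromy $T$. By Lemma \ref{le-bundle}, the sets $U_{\xi(\theta)}$ also form such a bundle. The inclusions \eqref{eq-incl} define a map of bundles which is a homotopy equivalence on each fibre. Therefore the two local systems
\begin{equation*}
H_*(U_{\xi(\theta)})\qquad\mbox{and}\qquad H_*(V_\theta)
\end{equation*}
on the circle are isomorphic.

Now let $n\ge3$. The first local system is the restriction of the local system $H_*(U_\xi)$ on $S^{n-1}$. It is trivial because $S^{n-1}$ is simply connected. Consequently $T_*$ is the identity on $H_*(V_0)\cong H_*(X)$. The second relation in \eqref{eq-lef} now says that $\chi(X)=0$.
\end{proof}

The next lemma is the homogeneous case of the formula in \cite{Khim}. We include a proof.

\begin{lem}\label{le-deg}
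We have $d(P)=1-\chi(P)$.
\end{lem}

\begin{proof}
Fix $\xi\in S^{n-1}$. Choose a Morse function $g$ on $S^{m-1}$ which is $C^1$-close to $P_\xi|_{S^{m-1}}$ and has the same sign at each point. This is possible because $0$ is a regular value, so that no change is needed near the zero set. Let $\nabla g$ be the gradient of $g$ on the sphere, and set
\begin{equation*}
e(x):=\frac{p\,g(x)\,x+\nabla g(x)}{|p\,g(x)\,x+\nabla g(x)|}.
\end{equation*}
With $P_\xi|_{S^{m-1}}$ in place of $g$, this formula gives $e_\xi$. Hence $e$ is homotopic to $e_\xi$. The map $-e$ has degree $(-1)^md(P)$, so its Lefschetz number is $1-d(P)$.

The fixed points of $-e$ are exactly the critical points $x_0$ of $g$ with $g(x_0)<0$. At such a point,
\begin{equation*}
\mathrm{Id}-d(-e)_{x_0}=\frac{\operatorname{Hess}g(x_0)}{p\,|g(x_0)|}.
\end{equation*}
Thus the fixed point index of $x_0$ is $(-1)^k$, where $k$ is its Morse index. By Morse theory, the sum of these signs is the Euler characteristic of $\{g\le0\}=\Sigma_{-\xi}$. The Lefschetz fixed point theorem gives $1-d(P)=\chi(P)$.
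\end{proof}

\section{Critical points of harmonic morphisms}\label{sc-main}

In this section, we prove the main results. We treat isolated critical points first, then the number $\kappa(n)$, and then harmonic morphisms between arbitrary Riemannian manifolds.

\begin{thm}\label{th-iso}
Let $P:\R^m\to\R^n$ be a homogeneous harmonic morphism of degree $p\ge2$ with an isolated critical point. The following statements hold.

(a). We have $d(P)\equiv1\pmod p$, and $m$ is even.

(b). If $n\ge3$, then $d(P)=1$, the degree $p$ is even, and $\delta(n)$ divides $m$.
\end{thm}

\begin{proof}
(a). The congruence follows from Lemmas \ref{le-chi} and \ref{le-deg}. In particular $d(P)\ne0$. Since $e_{-\xi}=-e_\xi$, we have $d(P)=(-1)^md(P)$. Hence $m$ is even.

(b). The same two lemmas give $d(P)=1$. If $p$ were odd, then $e_\xi(-x)=e_\xi(x)$ for all $x$. So $e_\xi$ would factor through the double covering of the orientable manifold $\mathbb{RP}^{m-1}$, and $d(P)$ would be even. Hence $p$ is even.

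Let $V_n(\R^m)$ be the Stiefel manifold of orthonormal $n$-frames, and let
\begin{equation*}
\pi:V_n(\R^m)\to S^{m-1}
\end{equation*}
be the fibre bundle which sends a frame to its first vector. According to \eqref{eq-hm},
\begin{equation*}
E:=\Big(\frac{\nabla P_1}{\lambda},\dots,\frac{\nabla P_n}{\lambda}\Big)
\end{equation*}
is a map from $S^{m-1}$ to $V_n(\R^m)$. The map $\pi\circ E$ has degree $d(P)=1$, so it is homotopic to the identity by Hopf's theorem. By the homotopy lifting property, $E$ is homotopic to a section of $\pi$. The last $n-1$ vectors of this section are orthonormal tangent vector fields on $S^{m-1}$. Theorem \ref{th-adams} shows that $\delta(n)$ divides $m$.
\end{proof}

\begin{thm}\label{th-kappa}
For each $n\ge2$, the number $\kappa(n)$ is a multiple of $\delta(n)$, and it is at most $2\delta(n-1)$. More precisely,
\begin{equation*}
\kappa(n)=2\delta(n-1)\qquad\mbox{if}\qquad n\le11\quad\mbox{or}\quad n\equiv1,2,3,5\pmod8,
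\end{equation*}
and $\kappa(n)\in\{\delta(n),2\delta(n)\}$ for all other $n$.
\end{thm}

\begin{proof}
By Proposition \ref{pr-min}, there is a homogeneous harmonic morphism $\R^{\kappa(n)}\to\R^n$ with an isolated critical point. We apply Theorem \ref{th-iso}, using (a) if $n=2$ and (b) if $n\ge3$. It shows that $\delta(n)$ divides $\kappa(n)$. The upper bound is Example \ref{ex-cl}.

If $n\equiv1,2,3,5\pmod8$, then $\delta(n)=2\delta(n-1)$ by \eqref{eq-delta}, and the two bounds agree. Otherwise $\delta(n)=\delta(n-1)$, so that $\kappa(n)$ equals $\delta(n)$ or $2\delta(n)$. For $n\le11$, this second case occurs only for $n=4,6,7,8$. For these values Theorem \ref{th-abb} gives
\begin{equation*}
\kappa(n)\ge2n-2>\delta(n).
\end{equation*}
Hence $\kappa(n)=2\delta(n)=2\delta(n-1)$.
\end{proof}

\begin{thm}\label{th-crit}
Let $\varphi:M^m\to N^n$ be a nonconstant harmonic morphism between Riemannian manifolds, where $n\ge2$.

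(a). If $m<\kappa(n)$, then $\varphi$ is a submersion. In particular, this holds if $m<\delta(n)$.

(b). If $m\ge\kappa(n)$, then the critical set of $\varphi$ is contained in a countable union of smooth submanifolds of codimension $\kappa(n)$. In particular, its Hausdorff dimension is at most $m-\delta(n)$.

Neither statement holds with $\kappa(n)$ replaced by a larger integer.
\end{thm}

\begin{proof}
For $p\ge2$, let $C_p$ be the set of points at which $\varphi$ has order $p$. In any local coordinates, all the partial derivatives of $\varphi$ of orders $1,\dots,p-1$ vanish on $C_p$. By Proposition \ref{pr-sym}, the critical set is the union of the sets $C_p$.

Let $x_0\in C_p$, and let $P$ be the symbol of $\varphi$ at $x_0$. According to Proposition \ref{pr-sym} and Lemma \ref{le-desc},
\begin{equation}\label{eq-spine}
m-\dim K_P\ge\kappa(n).
\end{equation}
This is impossible if $m<\kappa(n)$, which proves (a).

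In normal coordinates at $x_0$ and $\varphi(x_0)$, consider the functions
\begin{equation*}
\partial^\mu\varphi_j,\qquad|\mu|=p-1,\quad j=1,\dots,n.
\end{equation*}
They vanish on $C_p$ near $x_0$. Their differentials at $x_0$ are the linear forms $\partial^\mu P_j$, whose common kernel is $K_P$. By \eqref{eq-spine}, we can select $\kappa(n)$ of these functions with independent differentials at $x_0$. Near $x_0$, their common zero set is a submanifold of codimension $\kappa(n)$ which contains $C_p$. Countably many such neighbourhoods cover $C_p$, and (b) follows.

Finally, take a homogeneous harmonic morphism $\R^{\kappa(n)}\to\R^n$ with an isolated critical point, and compose it with an orthogonal projection $\R^m\to\R^{\kappa(n)}$. The result is a harmonic morphism whose critical set is a linear subspace of codimension $\kappa(n)$.
\end{proof}

\begin{cor}\label{co-bern}
(Bernstein Theorem) Let $n\ge3$ and $m<\kappa(n)$. Then every nonconstant harmonic morphism $\R^m\to\R^n$ is an orthogonal projection followed by a similarity.
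\end{cor}

\begin{proof}
By Theorem \ref{th-abb} the map is polynomial. Its homogeneous part of highest degree satisfies \eqref{eq-hm}. Since $m<\kappa(n)$, this degree is one. An affine map satisfying \eqref{eq-hm} has the stated form.
\end{proof}

\begin{cor}\label{co-sphere}
Let $n<m<\kappa(n)$, and suppose that $(m,n)$ is neither $(7,4)$ nor $(15,8)$. Then every harmonic morphism $S^m\to S^n$ is constant, for any Riemannian metrics on the two spheres.
\end{cor}

\begin{proof}
Since $\kappa(2)=2$, we have $n\ge3$. By Theorem \ref{th-crit} (a), a nonconstant harmonic morphism $S^m\to S^n$ is a proper submersion, and hence a fibre bundle. Its fibre $L$ is a closed manifold of dimension $k:=m-n\ge1$, and $L$ is connected because $S^n$ is simply connected. Browder \cite{Browder} proved that a connected fibre of positive dimension in a fibre bundle whose total space is a sphere, and whose base is not a point, has the homotopy type of $S^1$, $S^3$ or $S^7$. Thus $k\in\{1,3,7\}$ and $L\simeq S^k$.

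The homotopy sequence gives $\pi_j(S^n)\cong\pi_{j-1}(S^k)$ for $2\le j<m$. Comparing the first nonzero groups, we find $n=k+1$. Hence $(m,n)$ is $(7,4)$ or $(15,8)$, a contradiction.
\end{proof}

We close by comparing these results with the classical ones, and by stating what remains open.

\begin{rmk}
For $n=2,3,5,9$ we have $\kappa(n)=2n-2$, and Theorem \ref{th-crit} (a) is the classical submersion theorem in \cite[Section 5.7]{BW}. For every other $n$ the range is larger. For instance, a nonconstant harmonic morphism to a $17$-manifold has no critical points if $m\le255$, and it can have them if $m=256$. The classical theorem covers only $m\le32$.
\end{rmk}

\begin{rmk}\label{rm-open}
If $n\ge12$ and $n\equiv0,4,6,7\pmod8$, we have not excluded the value $\kappa(n)=\delta(n)$. The first undecided case is whether $\kappa(12)$ equals $64$ or $128$. By Proposition \ref{pr-min}, Theorem \ref{th-iso} and the classification of quadratic maps \cite{OW,Ou}, the smaller value would require a homogeneous harmonic morphism of even degree at least four with an isolated critical point. We know no such map with $n\ge3$.
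\end{rmk}

\end{document}
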